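\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\allowdisplaybreaks

\title[Optimal anisotropic decay for complete scattering]
{Optimal anisotropic decay conditions for complete scattering in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $\alpha,\beta\geq 0$ such that the wave operators for $-\Delta+V$ on $\R^2$ exist
and are complete for every real potential with $|V(x,y)|\les \jb{x}^{-\alpha}\jb{y}^{-\beta}$.
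This decides the borderline case between the theorem of Deich, Korotyaev and Yafaev and the
counterexample of Yafaev. No smallness or regularity of $V$ is required.
\end{abstract}

\maketitle

\section{Introduction}

We study the operators $H_0=-\Delta$ and $H=H_0+V$ on $L^2(\R^2)$, where $V$ is real-valued and
measurable with
\begin{equation}\label{eq:V}
  |V|\leq Cw^2,\qquad w(x,y):=\jb{x}^{-\alpha/2}\jb{y}^{-\beta/2},\qquad 0\leq\alpha\leq\beta .
\end{equation}
Here $\jb{x}=(1+x^2)^{1/2}$, and ordering the exponents is no restriction. The wave operators
$$
  W_\pm f:=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}f
$$
are called complete if their range is the absolutely continuous subspace $\mathcal H_{ac}$ of $H$.
They exist whenever $\alpha+\beta>1$. However, $V$ may be of long range along the axes, and a wave
may then be unable to move away from an axis. Two results from the 1970s \cite{DKY,Yafaev79} locate
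the threshold for this effect. In the plane they take the following form.

\begin{thm}[Deich, Korotyaev, Yafaev]\label{thm:DKY}
If $\alpha+\frac12\min\{\beta,1\}>1$, then $W_\pm$ exist and are complete for every $V$ satisfying
\eqref{eq:V}.
\end{thm}

\begin{thm}[Yafaev]\label{thm:Yafaev}
If $\alpha+\beta>1$ and $\alpha+\frac{\beta}{2}<1$, then $W_\pm$ exist but are incomplete for some
$V$ satisfying \eqref{eq:V}.
\end{thm}

Korotyaev \cite{Korotyaev} has recently treated anisotropic potentials for more general unperturbed
operators. To our knowledge, the case of equality in Theorem~\ref{thm:DKY} has remained open. The
theorem of Ionescu and Schlag \cite{IS} for $V\in L^{3/2}(\R^2)$ does not reach it, because
$\alpha\leq\frac23$ in that case. For free waves, on the other hand, the borderline is understood.
Extending work of Bloom and Sampson \cite{BS}, Mandel \cite{Mandel} found all estimates for Fourier
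extension from the circle with product weights. His $L^2$-result is the following.

\begin{thm}[Mandel]\label{thm:Mandel}
The operator $F\mapsto w\,\widehat{F\,d\sigma}$ is bounded from $L^2(\mathbb S^1)$ to $L^2(\R^2)$
if and only if
\begin{equation}\label{eq:cond}
  \alpha+\tfrac12\min\{\beta,1\}\geq 1\qquad\text{and}\qquad(\alpha,\beta)\neq(\tfrac12,1).
\end{equation}
\end{thm}

We show that the scattering problem is governed by exactly the same condition.

\begin{thm}\label{thm:main}
Let $0\leq\alpha\leq\beta<\infty$.
\begin{itemize}
\item[(i)] If \eqref{eq:cond} holds, then $W_\pm$ exist and are complete for every $V$ satisfying
\eqref{eq:V}.
\item[(ii)] If \eqref{eq:cond} fails, then $W_\pm$ exist but are incomplete for some $V$ satisfying
\eqref{eq:V}.
\end{itemize}
\end{thm}

For instance, completeness holds whenever $|V|\leq C\jb{x}^{-2/3}\jb{y}^{-2/3}$, however large $C$
is, but it can fail for $|V|\leq C\jb{x}^{-1/2}\jb{y}^{-1}$. Part (i) is deduced from a resolvent
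bound.

\begin{thm}\label{thm:LAP}
Assume \eqref{eq:V} and \eqref{eq:cond}. Then, for almost every $\lambda>0$,
\begin{equation}\label{eq:LAP}
  \sup_{0<\eps<1}\big\|w(H-\lambda-i\eps)^{-1}w\big\|_{L^2\to L^2}<\infty .
\end{equation}
\end{thm}

\begin{rem} ~
\begin{itemize}
\item[(a)] The new cases of Theorem~\ref{thm:main}(i) are the segment $\alpha+\frac\beta2=1$,
$\frac23\leq\beta<1$ and the half-line $\alpha=\frac12$, $\beta>1$. In (ii) our contribution is the
point $(\frac12,1)$ where they meet. Our proofs do not use
Theorems~\ref{thm:DKY}--\ref{thm:Mandel}.
\item[(b)] On the segment, \eqref{eq:LAP} need not hold for all $\lambda>0$. Indeed, there are real
potentials with $|V|\les(1+|x|+y^2)^{-1}\les w^2$ for which $1$ is an eigenvalue of $H$, see
\cite{IJ,FS}.
\item[(c)] We do not exclude singular continuous spectrum in the borderline case, and we treat the
plane only.
\end{itemize}
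\end{rem}

Our starting point is the method of \cite{Mandel}. One variable is frozen and a Pitt-type inequality
is applied in the other, so that the critical weight enters only through an iterated weak Lebesgue
norm. The exponents of the weight are then moved by Stein interpolation. Applied to the free
resolvent, this method also shows where the endpoint bound is saturated, namely in four parabolic
regions around the half-axes. There the resolvent is close to a one-dimensional Schr\"odinger
propagator.

These four operators are neither small nor compact, so two further steps are needed. First, we invert
each of them separately for potentials of any size. This rests on an estimate with an exponential
weight and a flux term, in the spirit of Burq \cite{Burq} and Datchev \cite{Datchev}. Second, we show
by Plancherel's Theorem that they decouple at almost every energy. Arguments of that kind are
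familiar from one-dimensional spectral theory \cite{Kiselev}. The counterexamples follow the
adiabatic idea of \cite{Yafaev79}.

\section{Preliminaries}

Unlabelled norms are $L^2$-norms or operator norms on $L^2$, and $\|\cdot\|_\HS$ is the
Hilbert-Schmidt norm. We use real interpolation and H\"older's Inequality in Lorentz spaces
\cite{BL}, Stein's interpolation theorem \cite{Stein56}, and van der Corput's Lemma with amplitudes
of bounded variation \cite[Chapter~VIII]{Stein93}. The next two propositions are standard tools of
scattering theory, see \cite{YafaevBook}. Set $B_\rho^+:=\{k\in\mathbb C:|k-1|<\rho,\ \im k>0\}$.

\begin{prop}\label{prop:det}
Let $T$ be analytic on $B_\rho^+$ with values in the Hilbert-Schmidt operators, and let $1+T(k)$ be
invertible for all $k$. If $\|T\|_\HS$ is nontangentially bounded at almost every point of
$(1-\rho,1+\rho)$, then so is $\|(1+T)^{-1}\|$.
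\end{prop}
\begin{proof}
The regularized determinant $d=\det_2(1+T)$ is analytic and has no zeros. By Carleman's inequalities
\cite[Section~XI.6]{DS},
$$
  |d|\leq e^{\|T\|_\HS^2/2},\qquad \|(1+T)^{-1}\|\leq |d|^{-1}e^{(1+\|T\|_\HS^2)/2}.
$$
An analytic function that is nontangentially bounded almost everywhere has nontangential limits
almost everywhere. Unless the function vanishes identically, almost all of these limits are nonzero.
These are Privalov's theorems \cite[Section~XIV.1]{Zygmund}, and they apply to $d$.
\end{proof}

\begin{prop}\label{prop:complete}
Assume \eqref{eq:V} with $\alpha>0$ and $\alpha+\beta>1$. Suppose that \eqref{eq:LAP} holds for
almost every $\lambda>0$, and that the same bound for $H_0$ holds locally uniformly in $\lambda>0$.
Then $W_\pm$ exist and are complete.
\end{prop}
\begin{proof}
Let $\hat f\in C_c^\infty$ be supported away from the axes. Up to an error $O(|t|^{-2})$ in $L^2$,
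the wave $e^{-itH_0}f$ is then supported in a region $|x|,|y|\geq c|t|$. There
$|V|\les|t|^{-\alpha-\beta}$, so $W_\pm$ exist by Cook's method.

Completeness follows if $e^{itH_0}e^{-itH}f$ converges for all $f\in\mathcal H_{ac}$. Let
$\Lambda_n$ be the closed set of those $\lambda\in[\frac1n,n]$ where the supremum in \eqref{eq:LAP}
is at most $n$. Since $V$ vanishes at infinity, the negative spectrum of $H$ is discrete. By density
we may therefore assume $f=\ind_{\Lambda_n}(H)f$. Take $\varphi\in C_c^\infty(0,\infty)$ with
$\varphi=1$ on $[\frac1n,n]$. By the Kato-Lavine criterion \cite[Theorem~XIII.30]{RS}, the resolvent
bounds imply
$$
  \int_\R\|we^{-itH}f\|^2\,dt<\infty,\qquad
  \int_\R\|we^{-itH_0}\varphi(H_0)g\|^2\,dt\les\|g\|^2\quad\text{for all }g.
$$
Hence $\varphi(H_0)e^{itH_0}e^{-itH}f$ converges by Duhamel's formula and the Cauchy-Schwarz
Inequality. Finally, $(1-\varphi(H_0))e^{-itH}f=(\varphi(H)-\varphi(H_0))e^{-itH}f\to0$, because
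$\varphi(H)-\varphi(H_0)$ is compact and $f\in\mathcal H_{ac}$.
\end{proof}

We also need the inverted harmonic oscillator $\mathcal L:=-\partial_r^2-\frac{r^2}{4}$, which is
essentially self-adjoint on $C_c^\infty(\R)$. The following facts on Weber functions are taken from
\cite[19.17, 19.18, 19.21]{AS}. The equation $(\mathcal L+\mu)v=0$ has a solution $E_\mu$, entire in
$\mu$, with
\begin{equation}\label{eq:Weber}
  E_\mu(r)\sim\sqrt{2/r}\;e^{i(r^2/4-\mu\log r)},\qquad E_\mu'(r)\sim\tfrac{ir}{2}E_\mu(r)
  \qquad\text{as }r\to+\infty .
\end{equation}
For real $\mu$, the Wronskian $\mathcal W_\mu$ of $E_\mu(r)$ and $E_\mu(-r)$ satisfies
\begin{equation}\label{eq:Wronski}
  |\mathcal W_\mu|=2\sqrt{1+e^{2\pi\mu}} .
\end{equation}
For $\im\mu<0$ the function $E_\mu$ is square integrable at $+\infty$. So $(\mathcal L+\mu)^{-1}$ has
the kernel
\begin{equation}\label{eq:Green}
  G_\mu(r,r')=\mathcal W_\mu^{-1}\,E_\mu(\max\{r,r'\})\,E_\mu(-\min\{r,r'\}),
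\end{equation}
which extends continuously to real $\mu$.

\section{Proof of Theorem~\ref{thm:main} -- Sufficient conditions}

Throughout this section we assume \eqref{eq:V} and \eqref{eq:cond}. In particular,
$\alpha\geq\frac12$ and $\beta\geq\frac23$. We put $J:=Vw^{-2}$, a bounded real function. A dilation
only changes the constant in \eqref{eq:V}, so it suffices to consider energies near $1$. Accordingly
$R_0:=(H_0-k^2)^{-1}$ with $k\in B_\rho^+$, where $\rho$ is decreased whenever necessary.

Let $e$ be one of the four directions $\pm e_1,\pm e_2$. For $X\in\R^2$ we write $t=X\cdot e$ and
denote the other coordinate by $z$. Condition \eqref{eq:cond} provides a majorant
$w\leq\omega:=|t|^{-a/2}\nu(z)$ of one of the types
\begin{align*}
  \text{(I)}\quad&\nu(z)=|z|^{-b/2},&&0<b<1,&&a=1-\tfrac b2,\\
  \text{(II)}\quad&\nu(z)=\jb{z}^{-b/2},&&b>1,&&a=\tfrac12 .
\end{align*}
Type (II) is needed only if $e=\pm e_1$ and $\alpha=\frac12$. We use the same majorant for $e$ and
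$-e$. Let $\Omega_N:=\{|z|\leq N|t|^{1/2}\}$ in case (I) and $\Omega_N:=\{|z|\leq N\}$ in case (II).
In both cases
\begin{equation}\label{eq:core}
  \int_\R\ind_{\Omega_N}\,\omega^2\,dz\leq C_N|t|^{-1/2}.
\end{equation}
Let $D_L$ be the set of pairs $(t,t')$ such that any two of $|t|,|t'|,|t-t'|$ differ by a factor of
at most $L$, and put
$$
  \Gamma:=\{(X,X'):(t,t')\in D_L,\ X,X'\in\Omega_N\}.
$$
For an integral operator $T$ we denote by $T^\Gamma$ the operator whose kernel is restricted to
$\Gamma$.

Consider a function $P(t,z)$ that vanishes for $t\leq0$. We write $P$ for the associated convolution
operator on $\R^2$ and $P(t)$ for convolution in $z$ at fixed $t$. We call $P$ \emph{admissible} if
$|P(t,z)|\leq C_0t^{-1/2}$ and if, in case (I), additionally
$$
  \|P(t)\|_{L^2\to L^2}\leq C_0,\qquad \|P(t)^*P(t')\|_{L^1\to L^\infty}\leq C_0|t-t'|^{-1/2}.
$$

\begin{lem}\label{lem:slice}
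Let $P$ be admissible. The following holds with constants that depend on $P$ only through $C_0$.
\begin{itemize}
\item[(i)] $\omega P\omega$ is bounded on $L^2(\R^2)$.
\item[(ii)] For every $\delta>0$ there are $L,N$ such that $\|wPw-(wPw)^\Gamma\|\leq\delta$.
\end{itemize}
Moreover, let $T$ have a kernel bounded by $\eta\ind_\Gamma\,w(X)w(X')|t-t'|^{-1/2}$.
\begin{itemize}
\item[(iii)] We have $\|T\|\leq C_\Gamma\eta$ and
$\|T\ind_{|t'|\leq t_0}\|_\HS\leq C_{\Gamma,t_0}\eta$ for all $t_0>0$.
\end{itemize}
\end{lem}
\begin{proof}
We freeze $t$ and claim that
\begin{equation}\label{eq:Pitt}
  \|\nu P(t)\nu\|\les t^{a-1}.
\end{equation}
In case (II) this follows from $\nu\in L^2(\R)$. In case (I), real interpolation shows that
$P(t):L^{p',2}\to L^{p,2}$ has norm $O(t^{-b/2})$ for $\frac1p=\frac{1-b}{2}$. Since
$\nu\in L^{2/b,\infty}$, H\"older's Inequality gives \eqref{eq:Pitt}. So $\omega P\omega$ is
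dominated, slice by slice, by the operator on $L^2(\R)$ with kernel
$$
  \kappa_a(t,t'):=|t|^{-a/2}|t-t'|^{a-1}|t'|^{-a/2}.
$$
This operator is bounded by Schur's test with $|t|^{-1/2}$, because
$\int_\R|1-u|^{a-1}|u|^{-(a+1)/2}\,du<\infty$. This proves (i). The same test shows that the
contribution of $(t,t')\notin D_L$ tends to zero in norm as $L\to\infty$.

We now fix $L$ and remove the part of the kernel where $(t,t')\in D_L$ and $X\notin\Omega_N$. In
case (II) it is small for large $N$, since $\|\nu\ind_{|z|>N}\|_2\to0$. In case (I), the proof of
\eqref{eq:Pitt} also applies to $P(t)^*P(t')$. Expanding the square we obtain, for all $t$ and all
measurable $S\subset\R$,
$$
  \Big\|\int_S P(t-t')(\omega g)(t')\,dt'\Big\|_{L^2_z}^2
  \les\int_S\int_S\kappa_a(t',t'')\|g(t')\|\,\|g(t'')\|\,dt'dt''\les\|g\ind_S\|^2 .
$$
We take $S=S_t:=\{t':(t,t')\in D_L\}$. Outside $\Omega_N$ we have $\omega^2\leq N^{-b}|t|^{-1}$. So
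the part in question maps $g$ to a function whose squared norm is at most a constant times
$$
  N^{-b}\int_\R\|g\ind_{S_t}\|^2\,\frac{dt}{|t|}\les N^{-b}(\log L)\,\|g\|^2 .
$$
The part where $X'\notin\Omega_N$ is treated in the same way after taking adjoints. This proves (ii).

In (iii), the slices of $T$ have norm at most $C_N\eta\,\kappa_{1/2}(t,t')$ by \eqref{eq:core}, and
Schur's test applies again. The Hilbert-Schmidt bound follows from $w\leq1$ and the fact that
$|t-t'|^{-1}$ is integrable over $D_L\cap\{|t'|\leq t_0\}$.
\end{proof}

We apply this to two kernels. Fix an even $\chi\in C_c^\infty(-\frac14,\frac14)$ with $\chi=1$ on
$[-\frac18,\frac18]$, and let $p=p(\eta):=\sqrt{k^2-\eta^2}$ be the root with $\re p>0$. For $t>0$ we
define
\begin{align*}
  P_e(t,z)&:=\frac1{2\pi}\int_\R\frac{i\chi(\eta)}{2p}\,e^{itp+iz\eta}\,d\eta,\\
  U_e(t,z)&:=\frac i2\,e^{ikt}(2\pi it)^{-1/2}\cdot
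  \begin{cases}e^{iz^2/(2t)}&\text{in case (I)},\\ 1&\text{in case (II)},\end{cases}
\end{align*}
and we set $K_e:=wU_ew$. Note that $P_{e_1}+P_{-e_1}=R_0\chi(D_y)$ and
$P_{e_2}+P_{-e_2}=R_0\chi(D_x)$.

In case (I) we have $U_e(t)=\frac i2e^{ikt}e^{it\partial_z^2/2}$. So in both cases $U_e$ is
admissible, uniformly for $\im k\geq0$. The kernel $P_e$ is admissible uniformly for $k\in B_\rho^+$.
Indeed, $\re p$ is even with $(\re p)''\leq-\frac12$ on $[-\frac14,\frac14]$. Hence
$\im p=\im(k^2)/(2\re p)$ increases with $|\eta|$, and $\im p\geq\im k$. Thus $e^{-s\im(p-k)}$ is
bounded and has bounded variation, uniformly in $s\geq0$, and van der Corput's Lemma gives the
required estimates.

We call a bounded analytic operator function on some $B_\rho^+$ \emph{negligible} if it has the
following property. For every $\delta>0$ it can be written on a smaller half-disc as $S+T$, where $S$
is analytic with $\|S\|\leq\delta$, and $T$ is analytic with values in the Hilbert-Schmidt operators,
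with $\|T\|_\HS$ nontangentially bounded at almost every point of the diameter. Sums of negligible
functions are negligible, and so are their products with bounded analytic functions. All splittings
below come from restricting kernels to sets that do not depend on $k$, which preserves analyticity.

\begin{lem}\label{lem:model}
The function $wR_0w$ is bounded on $B_\rho^+$, and $wR_0w-\sum_eK_e$ is negligible.
\end{lem}
\begin{proof}
We have $R_0=\sum_eP_e+R_0\psi(D)$ with $\psi(\xi,\eta):=1-\chi(\xi)-\chi(\eta)$.

We start with the last term. Choose $\tilde\chi\in C_c^\infty(-1,1)$ equal to $1$ near
$\{\eta^2\leq\frac{63}{64}\}$. Where $\psi\,(1-\tilde\chi(\eta))\neq0$ we have $|\xi|\geq\frac18$ and
hence $\xi^2+\eta^2\geq1+c$. So $R_0\psi(D)(1-\tilde\chi(D_y))$ is uniformly bounded on $L^2$. The
slices of $R_0\tilde\chi(D_y)$ at fixed $x-x'$ are uniformly bounded on $L^2_y$, and $\psi(D)$ is
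bounded on $L^2$ with polynomial weights. It follows that $\jb{x}^{-s}R_0\psi(D)\jb{x}^{-s}$ is
uniformly bounded for $s>\frac12$. By symmetry the same holds with $y$ in place of $x$.

Choose $\vartheta<1$ with $s:=\vartheta(\alpha+\beta)/2>\frac12$. Stein interpolation between the two
estimates shows that $w^\vartheta R_0\psi(D)w^\vartheta$ is uniformly bounded. Since $w^{1-\vartheta}$
vanishes at infinity, $wR_0\psi(D)w$ is uniformly close to its compression to a large disc. This
compression is uniformly Hilbert-Schmidt, because the kernel of $R_0$ has only a logarithmic
singularity and the kernels $P_e$ are bounded. So $wR_0\psi(D)w$ is bounded and negligible.

Next we compare $P_e$ with $U_e$. For $z=r\sqrt t$, the substitution $\eta=\zeta/\sqrt t$ gives
$$
  \sqrt t\,e^{-ikt}P_e(t,z)=\frac1{2\pi}\int_\R\frac{i\chi(\zeta/\sqrt t)}{2p}
  \exp\Big(-\frac{i\zeta^2}{p+k}+ir\zeta\Big)\,d\zeta .
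$$
As $t\to\infty$ and $k\to1$, the integrand converges locally uniformly to
$\frac i2e^{-i\zeta^2/2+ir\zeta}$. For $|\zeta|\geq Z\geq4|r|$ the real phase has a monotone
derivative of modulus at least $Z/4$, so this range contributes $O(1/Z)$. Hence the integral
converges to $\frac i2(2\pi i)^{-1/2}e^{ir^2/2}$, uniformly for bounded $r$.

On $\Gamma\cap\{|t'|>t_0\}$ the quotient $(z-z')/\sqrt{t-t'}$ is bounded, and in case (II) it tends
to zero as $t_0\to\infty$. So, given $\Gamma$ and $\eta>0$, we have
$$
  |(P_e-U_e)(X-X')|\leq\eta|t-t'|^{-1/2}\qquad\text{on }\Gamma\cap\{|t'|>t_0\}
$$
for large $t_0$ and small $\rho$. By Lemma~\ref{lem:slice}, $wP_ew$ is bounded and $w(P_e-U_e)w$ is
negligible.
\end{proof}

Different directions interact only weakly at almost every energy.

\begin{lem}\label{lem:cross}
If $e\neq e'$, then $K_eJK_{e'}$ is negligible.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:slice}(ii) we may replace both factors by their truncations $K_e^\Gamma$ and
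$K_{e'}^{\Gamma'}$. If $e\perp e'$, then the two regions $\Omega_N$ intersect in a bounded set. So the
product is uniformly Hilbert-Schmidt by Lemma~\ref{lem:slice}(iii).

Now let $e'=-e$, and use the coordinates $(t,z)$ belonging to $e$. By the same lemma we may restrict
the intermediate variable to $|t'|\geq1$. The kernel of the product then has the form
$$
  (X,X'')\mapsto\int_{t'<\min\{t,t''\}}e^{ik(t+t''-2t')}F(X,X'',t')\,dt',
$$
where $F$ does not depend on $k$. On the support of $F$ we have $X,X''\in\Omega_N$ and
$|t|\simeq|t''|\simeq|t'|\geq1$. Using \eqref{eq:core} for the integration in $z'$, we get
$|F|\les w(X)w(X'')|t'|^{-3/2}$. Two more applications of \eqref{eq:core} give
$$
  \iiint|F|^2\,dX\,dX''\,dt'\les\int_{|t'|\geq1}|t'|^{1/2}|t'|^{1/2}|t'|^{-3}\,dt'<\infty .
$$
After the substitution $u=t+t''-2t'>0$, the product is therefore the Fourier-Laplace transform of a
square integrable function on $(0,\infty)$ with values in the Hilbert-Schmidt operators. So it
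belongs to the corresponding Hardy space $H^2$ of the upper half-plane. In particular, its
nontangential maximal function is finite almost everywhere.
\end{proof}

It remains to invert $1+JK_e$. We write $K_e=\iota^*A(k)\iota$ as follows. In case (I), we take
$A(k):=\omega U_e\omega$, and $\iota$ is multiplication by $w/\omega$. In case (II), $A(k)$ is the
operator on $L^2(\R)$ with kernel $|t|^{-1/4}U_e(t-t')|t'|^{-1/4}$, and
$\iota h:=|t|^{1/4}\int wh\,dz$. In both cases $\iota$ is bounded, $A(k)$ is uniformly bounded, and
$\iota J\iota^*$ is multiplication by a bounded real function. Let $A_+(k)$ be the compression of
$A(k)$ to $\{t>0\}$.

\begin{lem}\label{lem:Carleman}
For every $\eps>0$ there are a constant $C_\eps$ and a function $\Phi$ with $1\leq\Phi\leq C_\eps$
such that, for all $h$ and all $k$ with $\im k\geq0$,
\begin{equation}\label{eq:star}
  \|\Phi A_+(k)h\|^2\leq\eps\|\Phi h\|^2+C_\eps\im\jb{A_+(k)h,h}.
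\end{equation}
\end{lem}
\begin{proof}
For real $k$ we have $A_+(k)=e^{ikt}A_+(0)e^{-ikt}$. For $\im k>0$, $A_+(k)$ is the Poisson average of
these operators. The left side of \eqref{eq:star} is convex in the operator and the right side is
affine. So we may assume $k=0$.

\smallskip
\textit{Case (II).} The Mellin transform diagonalizes $A_+(0)$. Up to positive constants, the
multiplier is
$$
  e^{i\pi/4}\int_0^1(1-u)^{-1/2}u^{-3/4+i\xi}\,du
  =\frac{1}{2\sqrt\pi}\,\big|\Gamma(\tfrac14+i\xi)\big|^2\big(e^{\pi\xi}+ie^{-\pi\xi}\big),
$$
where we used the reflection formula for Euler's Gamma function. The multiplier is continuous,
vanishes at infinity and has positive imaginary part. So its squared modulus is at most $\eps$ plus
$C_\eps$ times its imaginary part. This is \eqref{eq:star} with $\Phi=1$.

\smallskip
\textit{Case (I).} Here $A_+(0)h=\omega u$, where $u$ is the forward solution of
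$-iu_t-\frac12u_{zz}=\frac12\omega h$. We apply the lens transform
$$
  t=e^{2s},\qquad z=\sqrt t\,r,\qquad u=t^{-1/4}e^{ir^2/4}v(s,r),\qquad
  h=t^{-3/4}e^{ir^2/4}\tilde h(s,r).
$$
The map $h\mapsto\tilde h$ is a multiple of a unitary operator. Since $\omega=t^{-1/2}\nu(r)$, a
direct computation gives
$$
  (-i\partial_s+\mathcal L)v=\nu\tilde h,\qquad \widetilde{A_+(0)h}=\nu v .
$$
Let $\tilde h$ be smooth with compact support in $\{r\neq0\}$. For $\im\mu<0$ we then have
$$
  \int_\R e^{-i\mu s}v\,ds=(\mathcal L+\mu)^{-1}\nu\int_\R e^{-i\mu s}\tilde h\,ds .
$$
As $\nu v\in L^2(\R^2)$ by Lemma~\ref{lem:slice}(i), we may let $\im\mu\to0$. So the Fourier transform
in $s$ turns $A_+(0)$ into multiplication by the operators $\nu G_\mu\nu$, with $G_\mu$ from
\eqref{eq:Green}. Now \eqref{eq:star} follows, with $\Phi=e^{\phi(z/\sqrt t)}$, by integrating the
inequality of Proposition~\ref{prop:Weber} in the Appendix over $\mu\in\R$.
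\end{proof}

\begin{cor}\label{cor:invert}
The operators $1+JK_e$ are invertible, with inverses bounded uniformly for $\im k>0$.
\end{cor}
\begin{proof}
Let $c$ be a real function with $|c|\leq M$, and let $h+cA_+h=g$. Because $c$ is real,
$$
  \im\jb{A_+h,h}=\im\jb{A_+h,g}\les\|h\|\,\|g\|.
$$
With $\eps=(2M)^{-2}$ we deduce from \eqref{eq:star} that
$$
  \|\Phi h\|^2\leq2\|\Phi g\|^2+2M^2\|\Phi A_+h\|^2
  \leq2\|\Phi g\|^2+\tfrac12\|\Phi h\|^2+C\|h\|\,\|g\| .
$$
Hence $\|h\|\leq C_M\|g\|$. This also applies to $\theta c$ for $0\leq\theta\leq1$. By the method of
continuity, $1+cA_+$ is invertible, with a bound that depends only on $M$.

We use twice the identity $(1+ST)^{-1}=1-S(1+TS)^{-1}T$. The reflection $t\mapsto-t$ turns the
compression $A_-$ of $A$ to $\{t<0\}$ into the transpose of $A_+$. So $1+cA_-$ is uniformly
invertible as well. Since $A$ is block triangular with respect to the two half-lines, the same is
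true of $1+cA$. Choosing $c=\iota J\iota^*$, we obtain the claim for $1+J\iota^*A\iota$.
\end{proof}

\medskip
\textbf{Proof of Theorem~\ref{thm:LAP}:} Let $\Pi:=\prod_e(1+JK_e)$, with the four factors in any
order. By Corollary~\ref{cor:invert}, $\Pi^{-1}$ is bounded and analytic. When the product is
expanded, each term of degree at least two contains a factor $K_eJK_{e'}$ with $e\neq e'$. So
$1+JwR_0w-\Pi$ is negligible by Lemmas~\ref{lem:model} and~\ref{lem:cross}. We split it as $S+T$ with
$\|S\|\sup\|\Pi^{-1}\|\leq\frac12$ and obtain
$$
  1+JwR_0w=(\Pi+S)\big(1+(\Pi+S)^{-1}T\big)\qquad\text{on }B_\rho^+ .
$$
The left side is invertible, with inverse $1-Jw(H-k^2)^{-1}w$. By Proposition~\ref{prop:det}, this
inverse is nontangentially bounded at almost every point of $(1-\rho,1+\rho)$. By
Lemma~\ref{lem:model}, so is
$$
  w(H-k^2)^{-1}w=wR_0w\,(1+JwR_0w)^{-1}.
$$
This gives \eqref{eq:LAP} for almost every $\lambda$ near $1$. By dilation it holds almost everywhere
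near each positive energy, and countably many of these neighbourhoods cover $(0,\infty)$. \qed

\medskip
\textbf{Proof of Theorem~\ref{thm:main}(i):} The hypotheses of Proposition~\ref{prop:complete} hold
by Theorem~\ref{thm:LAP} and Lemma~\ref{lem:model}. \qed

\section{Proof of Theorem~\ref{thm:main} -- Necessary conditions}

We construct potentials that guide a wave along the positive $x$-axis in a channel of width
$\sigma(x)$. Let $x_0$ be large, and let either $\sigma=x^\gamma$ with $\frac14<\gamma<\frac12$ or
$\sigma=x^{1/2}/\log x$.

\begin{lem}\label{lem:channel}
Let $F(x,r)$ be real and smooth for $x\geq x_0$, with $F=|r|$ for $|r|\geq1$. Assume that
$$
  |F|+|F_r|+|rF_{rr}|+x|F_{xr}|+x^2|F_{xx}|\les1,\qquad|F_x|\leq\eta(x)\qquad\text{for }|r|\leq1,
$$
where $\eta$ is decreasing and integrable. Suppose that
$$
  V(x,y):=\ind_{x>x_0}\,\sigma^{-2}\,(F_r^2-F_{rr}-1)(x,y/\sigma)
$$
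is bounded. Then $W_\pm$ exist but are incomplete.
\end{lem}
\begin{proof}
Since $V$ is supported in $|y|\leq x^{1/2}$, existence follows as in
Proposition~\ref{prop:complete}. Put $r=y/\sigma$ and $\psi:=\sigma^{-1/2}e^{-F(x,r)}$. Then
\begin{equation}\label{eq:psi}
  \psi_{yy}-V\psi=\sigma^{-2}\psi,\qquad
  \psi_x+\frac{\sigma'}{\sigma}\Big(y\psi_y+\frac\psi2\Big)=-F_x\psi .
\end{equation}
For $g\in C_c^\infty(1,2)$, large $t$ and $k:=x/(2t)$ we define
$$
  \Psi_g(t):=A\psi\,e^{ix^2/(4t)+iS},\qquad A:=\frac{g(k)}{\sqrt{2t}},\qquad
  S:=\frac1{2k}\int_{x_0}^x\sigma^{-2}+\frac{k\sigma'}{2\sigma}\,y^2 .
$$
Let $D:=\partial_t+2k\partial_x$, so that $Dk=0$. Up to a unimodular factor, $(i\partial_t-H)\Psi_g$
equals
$$
  \big(\sigma^{-2}-DS-|\nabla S|^2\big)A\psi
  +i\big(D+\tfrac1{2t}+2\nabla S\cdot\nabla+\Delta S\big)(A\psi)+\partial_x^2(A\psi).
$$
The leading terms cancel, because by \eqref{eq:psi} and the choice of $S$ and $A$,
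$$
  DS=\sigma^{-2}+O(y^2t^{-2}),\qquad(D+\tfrac1{2t})A=0,\qquad
  (D+2S_y\partial_y+S_{yy})\psi=-2kF_x\psi .
$$
For the other terms we use that $x\simeq t$ on the support of $A$. There $|S_y|\les|y|/t$, and for
$j=1,2$,
$$
  |\partial_x^jS|\les t^{1-j}\big(\sigma^{-2}\log t+y^2t^{-2}\big),\qquad
  |\partial_x^j(A\psi)|\les t^{-j}(t\sigma)^{-1/2}\jb{r}^2e^{-|r|}.
$$
Altogether
$$
  \|(i\partial_t-H)\Psi_g(t)\|\les\eta(t)+\sigma(t)^2t^{-2}+\sigma(t)^{-4}\log^2t .
$$
This is integrable, so $u_g:=\lim_{t\to\infty}e^{itH}\Psi_g(t)$ exists.

Since $\eta$ is integrable, $\int e^{-2F(x,r)}\,dr$ has a limit $c>0$ as $x\to\infty$. Moreover,
$\|\Psi_g(t-s)-e^{isk^2}\Psi_g(t)\|\to0$ for each fixed $s$. Therefore
$$
  \jb{e^{isH}u_g,u_g}=\lim_{t\to\infty}\jb{\Psi_g(t-s),\Psi_g(t)}=c\int e^{isk^2}|g(k)|^2\,dk .
$$
So $u_g$ is a nonzero element of $\mathcal H_{ac}$ whenever $g\neq0$. The mass of $\Psi_g(t)$ outside
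$\{|y|\leq t^{3/4}\}$ tends to zero, as does the mass of any free wave inside this strip. Hence $u_g$
is orthogonal to the range of $W_+$. The claim for $W_-$ follows by complex conjugation.
\end{proof}

\medskip
\textbf{Proof of Theorem~\ref{thm:main}(ii):} Fix a smooth, even, convex function $f$ with $f(r)=|r|$
for $|r|\geq1$, and set $f_\eps(r):=\eps f(r/\eps)$. If \eqref{eq:cond} fails, we are in one of three
cases. In each of them the bounds required in Lemma~\ref{lem:channel} follow by differentiation.

\smallskip
\textit{The case $\alpha+\frac\beta2<1$.} We take $\sigma=x^\gamma$ with $\gamma(2-\beta)\geq\alpha$,
and $F=f$. Then $F_x=0$ and
$|V|\les\sigma^{-2}\ind_{|y|\leq\sigma}\les\sigma^{\beta-2}\jb{y}^{-\beta}\les w^2$.

\smallskip
\textit{The case $\alpha<\frac12$.} We take $\sigma=x^\gamma$ with $\gamma\geq\alpha$, and
$F=f_{1/\sigma}$. Then $|F_x|\les(x\sigma)^{-1}$ and $|V|\les\sigma^{-1}\ind_{|y|\leq1}\les w^2$.

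\smallskip
\textit{The case $(\alpha,\beta)=(\frac12,1)$.} We take $\sigma=x^{1/2}/\log x$ and
$$
  F:=\frac1{\log\sigma}\int_{1/\sigma}^1f_\eps(r)\,\frac{d\eps}{\eps}
  =|r|+\frac1{\log\sigma}\int_{1/\sigma}^1\big(f_\eps(r)-|r|\big)\frac{d\eps}{\eps}.
$$
Since $|f_\eps(r)-|r||\les\eps$, the second formula gives $|F_x|\les(x\log^2x)^{-1}$. Only the values
$\eps\geq\max\{|r|,\sigma^{-1}\}\simeq\jb{y}/\sigma$ contribute to $F_{rr}$ and to $1-|F_r|$. Hence
both are $O\big(\sigma/(\jb{y}\log\sigma)\big)$, and
$$
  |V|\les\frac1{\jb{y}\,\sigma\log\sigma}\les\jb{x}^{-1/2}\jb{y}^{-1}.
$$
So Lemma~\ref{lem:channel} provides the required potential in all three cases. \qed

\section*{Appendix -- The inverted oscillator}

For real $\mu$ we put
$$
  Q(r):=\mu-\frac{r^2}{4},\qquad m(r):=\big(|Q|+\jb{r}^{2/3}\big)^{1/2},\qquad
  \Theta(r):=\int_r^\infty\sqrt{Q_+}\,.
$$
Note that $\Theta(r)+\Theta(-r)=\pi\mu_+$. We begin with a bound of Liouville-Green type.

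\begin{prop}\label{prop:transfer}
Let $v''=Qv$ and $n:=(m|v|^2+m^{-1}|v'|^2)^{1/2}$. Then
$$
  n(r)\leq C\,n(r')\,e^{|\Theta(r)-\Theta(r')|}\qquad\text{for all }r,r'\in\R,
$$
with an absolute constant $C$.
\end{prop}
\begin{proof}
The set $Z:=\{|Q|\leq\jb{r}^{2/3}\}$ is defined by polynomial inequalities of fixed degree, so it has
a bounded number of components. On all but boundedly many dyadic blocks $|r|\simeq\varrho\geq1$ we
have $|Q|\gtrsim\varrho^2$. On the remaining blocks we use $Q$ as the variable of integration, with
$dr\simeq\varrho^{-1}|dQ|$. This gives, uniformly in $\mu$,
$$
  \int_Zm\,dr\les1,\qquad\int_{\R\setminus Z}\big(|Q|^{-3/2}+r^2|Q|^{-5/2}\big)\,dr\les1 .
$$
On $Z$ we have $|m'|\les m^2$ and thus $|n'|\les mn$. So $n$ changes there by a bounded factor.

On a component of $\R\setminus Z$ we set $Y:=|Q|^{1/4}v$ and $d\xi:=|Q|^{1/2}dr$. Then
$n\simeq|(Y,Y_\xi)|$, and $Y_{\xi\xi}=(\operatorname{sign}Q+q)Y$ with
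$$
  \int|q|\,d\xi=\int|Q|^{-1/4}\big|(|Q|^{-1/4})''\big|\,dr\les1 .
$$
By Gronwall's Inequality, $|(Y,Y_\xi)|$ changes by a bounded factor where $Q<0$. Where $Q>0$, it
changes by at most a bounded factor times $\exp(\int\sqrt Q\,dr)$.
\end{proof}

The following estimate was used in Lemma~\ref{lem:Carleman}. It is essential that $\phi$ does not
depend on $\mu$.

\begin{prop}\label{prop:Weber}
Let $0<b<1$, $\nu(r)=|r|^{-b/2}$ and $B_\mu:=\nu G_\mu\nu$. For every $\eps>0$ there are a bounded
function $\phi\geq0$ and a constant $C_\eps$ such that, for all $\mu\in\R$ and $h\in L^2(\R)$,
$$
  \|e^\phi B_\mu h\|^2\leq\eps\|e^\phi h\|^2+C_\eps\im\jb{B_\mu h,h}.
$$
\end{prop}
\begin{proof}
By \eqref{eq:Weber} and Proposition~\ref{prop:transfer} we have $|E_\mu|\les m^{-1/2}e^{\Theta}$.
Together with \eqref{eq:Wronski} and \eqref{eq:Green} this yields
\begin{equation}\label{eq:Gbound}
  |G_\mu(r,r')|\les\big(m(r)m(r')\big)^{-1/2}e^{-|\Theta(r)-\Theta(r')|}.
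\end{equation}
We also have
$$
  I(\mu):=\int_\R\nu^2m^{-1}\,dr\les\jb{\mu}^{-b/2}.
$$
This follows from $m\geq|Q|^{1/2}$ and scaling if $|\mu|\geq1$, and from $m\gtrsim\jb{r}$ otherwise.
In particular $B_\mu$ is Hilbert-Schmidt, so we may assume that $h$ has compact support.

Put $g:=\nu h$ and $v:=G_\mu g$. Then $-v''+Qv=g$, and $v(r)=c_\pm E_\mu(\pm r)$ for large $\pm r$.
Since $\im(\overline{E_\mu}E_\mu')=1$, integration by parts gives the flux identity
\begin{equation}\label{eq:flux}
  \im\jb{B_\mu h,h}=|c_+|^2+|c_-|^2 .
\end{equation}
For a large parameter $\tau$ we choose
$$
  \phi(r):=\int_0^{|r|}\sqrt{(\tau^2-u^2/4)_+}\,du .
$$

\textit{The case $\mu\geq\tau^2$.} Here $|\phi'|\leq\sqrt{Q_+}$. So \eqref{eq:Gbound} gives
$\|e^\phi B_\mu e^{-\phi}\|_\HS\les I(\mu)\les\tau^{-b}$, which suffices for large $\tau$.

\smallskip
\textit{The case $\mu<\tau^2$.} Now $\phi'\geq\sqrt{Q_+}$ on $(0,\infty)$, and we solve the equation
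inwards from infinity. For $r>0$,
$$
  v(r)=c_+E_\mu(r)+\int_r^\infty Y(r,r')g(r')\,dr',
$$
where $Y(\cdot,r')$ is the homogeneous solution with value $0$ and derivative $1$ at $r'$. The first
term satisfies $\|e^\phi\nu c_+E_\mu\|^2\leq C(\tau)|c_+|^2$, so it is controlled by \eqref{eq:flux}.

By Proposition~\ref{prop:transfer}, $|Y(r,r')|\les(m(r)m(r'))^{-1/2}e^{\Theta(r)-\Theta(r')}$. So the
operator that maps $e^\phi h$ to $e^\phi\nu$ times the second term has squared Hilbert-Schmidt norm at
most an absolute constant times
$$
  \iint_{0<r<r'}\frac{\nu(r)^2\nu(r')^2}{m(r)m(r')}
  \exp\Big(-2\int_r^{r'}\big(\phi'-\sqrt{Q_+}\big)\Big)\,dr\,dr' .
$$
This integral is at most $I(\mu)^2$, whatever $\tau$ is. Hence we can fix $\mu_0$, independently of
$\tau$, so that it is as small as we like for $|\mu|\geq\mu_0$. For $|\mu|\leq\mu_0$ we have
$m\geq c(\mu_0)\jb{r}$, and $\phi'-\sqrt{Q_+}\to\infty$ locally uniformly as $\tau\to\infty$. By
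dominated convergence, the integral then tends to zero uniformly in $|\mu|\leq\mu_0$.

The half-line $r<0$ is treated in the same way, with $c_-$ in place of $c_+$. So the claim holds once
$\tau$ is large enough.
\end{proof}

\end{document}
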